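\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\oks}{\overline{K}^{\sigma}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cassels}{Theorem (Lutz--Nagell--Cassels)}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Chords and Mordell-Weil groups over large fields]
{Chords of a cubic and Mordell-Weil groups of elliptic curves over
large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Im's theorem that an elliptic
curve $E/\bbq$ has infinite rank over the fixed field of any
automorphism $\sigma$ of $\overline{\bbq}$. The proof works unchanged
over every number field. Writing $E$ as $y^2=f(x)$, we use an identity
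of Shallue and van de Woestijne to write down four points of $E$, at
least one of which is fixed by $\sigma$. A single valuation shows that
this point is independent of those found before. The only theorem on
elliptic curves that we quote is the integrality of torsion points.
\end{abstract}

\maketitle

Our subject is a conjecture of M.~Larsen \cite{larsen}, which for a
single automorphism reads as follows.

\medskip
\noindent{\bf Conjecture.} An elliptic curve $E$ over a number field
$K$ has infinite rank over the fixed field $\oks$ of each
$\sigma\in\Gal(\overline{K}/K)$.
\medskip

Larsen proved this for $\sigma$ in a suitable open subgroup, and
B.-H.~Im \cite{im1,im2} proved it for all $\sigma$ under hypotheses on
$E(K)$. It is now a theorem. We know of three methods which cover
every $E/\bbq$ and every $\sigma$:
\begin{itemize}
\item The case $K=\bbq$ is the main theorem of Im \cite{im3}. Its
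proof uses modularity, Heegner points over towers of ring class
fields, and Hilbert irreducibility. Breuer and Im \cite{bi} carried
the method to other global fields.
\item Im and Larsen \cite{il1} treat all abelian varieties. They
construct covers of the line with alternating Galois group, using
Riemann--Roch and a theorem of Babai on primitive groups. These covers
are defined over an extension of $K$, so they then take traces and
prove that the traces span a group of infinite rank.
\item Im and Larsen \cite{il3}, extending \cite{il2}, treat elliptic
curves and finitely many automorphisms. They find points by the
Hales--Jewett theorem. They control the traces of these points by the
Chebotarev density theorem, the Weil bound, and a structure theorem
resting on Serre's work on Galois representations.
\end{itemize}

In this paper we prove the conjecture as stated above, and hence the
main theorem of \cite{im3}, by a direct computation. No traces are
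taken, and we need neither Hilbert irreducibility, nor heights, nor
the Mordell-Weil theorem. We do not recover the more general theorems
of \cite{il1,il3}, or the results of \cite{im3} on ring class fields.

Here is the idea. Write $E$ as $y^2=f(x)$ with $f$ a monic cubic.
Suppose that a line of slope $h$ meets the graph of $f$ above
$x_1,x_2,x_3$ and meets the $x$-axis at $x_4$. Then
$$f(x_1)f(x_2)f(x_3)=-h^3f(x_4).$$
In $\oks$, a product of two non-squares is a square. So if $h$ and the
$x_i$ lie in $\oks$ and $-h$ is not a square there, then some $x_i$ is
the $x$-coordinate of a point of $E(\oks)$. One such line is easy to
find, and it yields a family of parallel ones parametrized by a conic.
We choose the parameter so that all four $x_i$ have a pole of odd
order at a new prime. Whichever of the four points is fixed by
$\sigma$ then raises the rank.

\vspace{0.18in}
\begin{center}
{\sc Acknowledgements}
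\end{center}
\vspace{0.1in}

The identity above is a rearrangement of the one used by Shallue and
van de Woestijne \cite{sw}, following Ska{\l}ba \cite{sk}, to
construct points on elliptic curves over finite fields. The use of a
conic to parametrize its solutions is also theirs. The closest earlier
argument for the conjecture is Larsen's \cite{larsen}. He forces a
fixed point by means of three quartic models of $E$ whose product is a
square, but in general these models require an extension of $K$.
Lemma~\ref{lem:new} is a standard argument which goes back to Frey and
Jarden \cite{fj}. What we add is the application of the identity to
this problem, with a choice of slope that works for every $\sigma$ and
a choice of parameter that replaces Hilbert irreducibility.

\section{The main theorem}

Throughout, $E$ is an elliptic curve over a number field $K$, $\sigma$
is an element of $\Gal(\overline{K}/K)$, and $F=\oks$. We fix an
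equation
$$E:\quad y^2=f(x)=x^3+ax+b$$
in which $a$ and $b$ are algebraic integers of $K$. Replacing $(a,b)$
by $(2^4a,2^6b)$ if necessary, we assume that $a\neq-3$. For a prime
$\fp$ of a number field, $\ord_\fp$ is the normalized valuation.

We quote the following form of the Lutz--Nagell theorem; see
\cite{cas} or (\cite{sil}, Chapter VIII, Theorem 7.1).

\begin{cassels}
Let $M$ be a finite extension of $K$, and let $\fq$ be a prime of $M$
above the rational prime $p$, with $\ord_\fq(p)<p-1$. Then every
torsion point $(x,y)\neq O$ of $E(M)$ has $\ord_\fq(x)\geq0$.
\end{cassels}

\begin{lem}\label{lem:new}
Let $L$ be a finite extension of $K$, let $p\geq5$ be a prime
unramified in $L$, and let $\fp$ be a prime of $L$ above $p$. If
$x\in L$ and $\ord_\fp(x)$ is negative and odd, then no positive
multiple of $P=(x,\sqrt{f(x)})$ lies in $E(L)$.
\end{lem}

\begin{proof}
Since $\ord_\fp f(x)=3\ord_\fp(x)$ is odd, $M=L(\sqrt{f(x)})$ is a
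quadratic extension of $L$. A prime $\fq$ of $M$ above $\fp$ has
$\ord_\fq(p)\leq2<p-1$ and $\ord_\fq(x)<0$, so $P$ has infinite order.
The nontrivial automorphism of $M/L$ sends $P$ to $-P$. Hence
$nP\in E(L)$ implies $nP=-nP$, and so $n=0$.
\end{proof}

The case $K=\bbq$ of the next statement is the main theorem of
\cite{im3}.

\begin{thm}\label{thm:main}
For every elliptic curve $E$ over a number field $K$ and every
$\sigma\in\Gal(\overline{K}/K)$, the group $E(\oks)$ has infinite
rank.
\end{thm}

\begin{proof}
Suppose that finitely many points of $E(F)$ span $E(F)\otimes\bbq$,
and let $L$ be the finite extension of $K$ generated by their
coordinates. Then every point of $E(F)$ has a positive multiple in
$E(L)$.

If every element of $F$ is a square in $F$, take a prime $p\geq5$
unramified in $L$. The point $(1/p,\sqrt{f(1/p)})$ lies in $E(F)$, and
Lemma~\ref{lem:new} gives a contradiction. In the remaining case, the
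contradiction comes from Theorem~\ref{thm:second} below.
\end{proof}

\begin{thm}\label{thm:second}
Suppose that some element of $F$ is not a square in $F$. Then for
every finite extension $L$ of $K$, there is a point of $E(F)$ with no
positive multiple in $E(L)$.
\end{thm}

\section{Points of $E$ arising from parallel chords}

We now prove Theorem~\ref{thm:second}. The first lemma contains the
identity of \cite{sw} and its consequence for $F$.

\begin{lem}\label{lem:chord}
Let $U,V\in F$ be such that $h=U^2+3V^2+a$ is nonzero, and put
$$x_1=V+U,\quad x_2=V-U,\quad x_3=-2V,\quad
x_4=-\frac{b+x_1x_2x_3}{h}.$$

{\rm(a)} For $i=1,2,3$, we have $f(x_i)=h(x_i-x_4)$.

{\rm(b)} If $-h$ is not a square in $F$, then at least one of
$f(x_1),\ldots,f(x_4)$ is a square in $F$.
\end{lem}

\begin{proof}
We have $x_1+x_2+x_3=0$ and $x_1x_2+x_1x_3+x_2x_3=-U^2-3V^2=a-h$.
Comparing coefficients gives
$$f(X)=(X-x_1)(X-x_2)(X-x_3)+h(X-x_4).$$
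This proves (a). It also shows that
$f(x_4)=(x_4-x_1)(x_4-x_2)(x_4-x_3)$, and therefore
$$f(x_1)f(x_2)f(x_3)=-h^3f(x_4).$$
Let $y_i\in\overline{K}$ be a square root of $f(x_i)$. If none of
$y_1,\ldots,y_4$ lies in $F$, then all four are nonzero and $\sigma$
changes the sign of each. So $\sigma$ fixes $y_1y_2y_3/(hy_4)$, whose
square is $-h$. This proves (b).
\end{proof}

The second lemma supplies one chord to which (b) applies.

\begin{lem}\label{lem:slope}
If some $d\in F$ is not a square in $F$, then there is $u\in F$ such
that $-(u^2+3+a)$ is not a square in $F$.
\end{lem}

\begin{proof}
If $-(3+a)$ is not a square in $F$, take $u=0$. Otherwise
$-(3+a)=c^2$ with $c\in F$, and $c\neq0$ because $a\neq-3$. Replacing
$d$ by $4d$ if necessary, we may assume that $d\neq-1$. Then
$u=c(1-d)/(1+d)$ gives
\[
-(u^2+3+a)=c^2-u^2=d\left(\frac{2c}{1+d}\right)^2.\qedhere
\]
\end{proof}

It remains to move this chord while keeping its slope.

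\begin{proof}[Proof of Theorem~\ref{thm:second}]
Take $u$ as in Lemma~\ref{lem:slope} and put $h=u^2+3+a$. Thus $-h$ is
not a square in $F$, and in particular $h\neq0$. Enlarging $L$ only
strengthens the assertion, so we assume that $u\in L$. Let $S$ be the
finite set of rational primes consisting of $2$, $3$, the primes
ramified in $L$, and the primes lying below a prime of $L$ at which
$u$ is not integral or $h$ is not a unit.

Let $t\geq2$ be the product of the primes in $S$ other than $3$. No
prime of $S$ divides $t^2+3$. Also $t^2+3$ is not a perfect square,
since it lies strictly between $t^2$ and $(t+1)^2$. Hence some prime
$p\notin S$ occurs in $t^2+3$ with an odd exponent $k$. Let $\fp$ be a
prime of $L$ above $p$. As $p$ is unramified in $L$, we have
$\ord_\fp(t^2+3)=k$. The elements $3+ut$ and $3-ut$ are integral at
$\fp$ and have sum $6$, so at least one of them is a unit at $\fp$.
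Changing the sign of $t$ if necessary, we assume that $3+ut$ is a unit
at $\fp$.

Define elements of $K(u)\subseteq F\cap L$ by
$$\lambda=-\frac{2(3+ut)}{t^2+3},\qquad U=u+t\lambda,\qquad
V=1+\lambda.$$
Then
$$U^2+3V^2+a=h+\lambda\bigl(2(3+ut)+(t^2+3)\lambda\bigr)=h.$$
Let $x_1,\ldots,x_4\in F\cap L$ be as in Lemma~\ref{lem:chord}. Since
$\ord_\fp(\lambda)=-k$ and $x_3=-2(1+\lambda)$, we have
$\ord_\fp(x_3)=-k$.

The polynomial $g(X)=f(X)-hX$ is a monic cubic whose coefficients are
integral at $\fp$. So for $z\in L$, we have
$\ord_\fp g(z)=3\ord_\fp(z)$ if $\ord_\fp(z)<0$, and
$\ord_\fp g(z)\geq0$ otherwise. By (a) of Lemma~\ref{lem:chord},
$$g(x_1)=g(x_2)=g(x_3)=-hx_4.$$
This common value has order $3\ord_\fp(x_3)=-3k$, and $h$ is a unit at
$\fp$. Therefore
$$\ord_\fp(x_1)=\ord_\fp(x_2)=\ord_\fp(x_3)=-k,\qquad
\ord_\fp(x_4)=-3k.$$
All four orders are negative and odd.

By (b) of Lemma~\ref{lem:chord}, one of the four points
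$(x_i,\sqrt{f(x_i)})$ lies in $E(F)$. By Lemma~\ref{lem:new}, no
positive multiple of it lies in $E(L)$. This proves
Theorem~\ref{thm:second}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Let $E/\bbq$ be the curve $y^2=x^3+6$, and suppose that
$\sigma(\sqrt{-3})=-\sqrt{-3}$. Then $u=0$ and $h=3$. For $L=\bbq$,
the proof gives $t=2$, $p=7$ and
$$(x_1,x_2,x_3,x_4)=
\left(-\frac{11}{7},\ \frac{13}{7},\ -\frac{2}{7},\
-\frac{2344}{3\cdot7^3}\right).$$
Every such $\sigma$ fixes a point of infinite order whose
$x$-coordinate is one of these four numbers.
\end{example}

\end{document}
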